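\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\supp}{supp}

\title{A Sum-of-squares Counterexample to the Regularity of Wasserstein Barycenters and Multi-marginal Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Caffarelli's theory, quadratic optimal transport between two smooth positive densities on convex domains is given by a smooth map. Whether this extends to three or more marginals, and to the maps that send the marginals to their Wasserstein barycenter, has remained open. We show that it fails for every number of marginals $k\geq 3$ and every dimension $d\geq 2$. The optimal maps can jump even for the uniform measures on three smooth, uniformly convex planar domains. In dimension $d\geq 9$, the barycenter of three even, strongly log-concave and log-smooth densities can vanish around the origin. Among positive densities on $\R^d$, discontinuity holds on an open and dense set for the Wasserstein distance. The examples are obtained by prescribing the slack of the dual problem as a sum of squares, and by showing that its zero set controls all nearby problems.
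\end{abstract}

\section{Introduction}\label{sec:intro}

Averaging probability distributions is a basic operation in imaging \cite{rabin}, clustering \cite{cuturi} and Bayesian computation \cite{srivastava}. Optimal transport provides a natural way to do it. Given densities $\nu_1,\dots,\nu_k$ on $\R^d$ with finite second moments, and positive weights $\lambda_i$ of sum one, the \emph{Wasserstein barycenter} \cite{AC} is the measure $\rho$ that minimizes $\sum_i\lambda_iW_2^2(\nu_i,\rho)$. It is the law of $\bar z=\sum_i\lambda_iz_i$ under the solution of the multi-marginal problem of Gangbo and \'Swi\k{e}ch \cite{GS},
\begin{equation}\label{eq:mot-weighted}
\min\Big\{\int\textstyle\sum_i\lambda_i|z_i-\bar z|^2\,d\gamma(z)\ :\ \gamma\text{ has marginals }\nu_1,\dots,\nu_k\Big\}.
\end{equation}
This solution is unique, and each of its variables determines the others: $z_j=T_{ij}(z_i)$. The average $S_i=\sum_j\lambda_jT_{ij}$ is the Brenier map from $\nu_i$ to $\rho$.

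For $k=2$, these maps are smooth when the densities are smooth and positive on bounded convex domains \cite{caf92}. They belong to $W^{1,1}_{\rm loc}$ when the densities are only bounded above and below \cite{DPF}, and they are globally Lipschitz for strongly log-concave and log-smooth densities \cite{caf00}. Such regularity underlies the fast statistical and computational rates known for two marginals \cite{HR,VMRBV}. For barycenters, fast rates are proved by \emph{assuming} strong convexity or smoothness of the potentials between $\rho$ and the $\nu_i$ \cite{LPRS,CMRS}. It is therefore natural to ask whether smooth marginals on convex domains give smooth, or at least continuous, optimal maps when $k\geq3$.

\paragraph{State of the art.}
Existence and uniqueness are well understood \cite{GS,AC,pass}, and $\rho$ has a bounded density as soon as one marginal does \cite{AC}. The potentials solve an obstacle problem for a system of Monge--Amp\`ere equations, in which the support of $\rho$ is one of the unknowns. Santambrogio and Wang \cite{SW} showed that this support need not be convex, even for uniform measures on two convex sets. This prevents a direct use of Caffarelli's theorem. It does not decide the question, since in their two-marginal setting all the maps are smooth in the interior. Later work has gone around the difficulty, either by adding an entropy penalty, which makes the barycenter smooth \cite{CEK}, or by proving H\"older stability estimates that do not rely on regularity \cite{CDM}.

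The closest negative results do not concern smooth densities on convex domains. Following the study of multi-marginal monotonicity in \cite{BBPW}, Lim \cite{lim} showed that the contact set of three mutually conjugate convex functions need not be maximally monotone in dimension $d\geq2$. For the repulsive harmonic cost on the line, optimal plans need not be induced by a map \cite{GKR}. To our knowledge, for $k\geq3$ there has been neither a continuity theorem nor a counterexample under Caffarelli's hypotheses.

\paragraph{Contributions.}
We answer the question in the negative. A map is called discontinuous when it has no continuous version in the interior of the support of its source measure. A convex body is called \emph{regular} when its boundary is $C^\infty$ with positive Gauss curvature.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $k\geq3$, and fix any positive weights. Each of the following scenarios occurs.
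\begin{enumerate}
\item (Constant densities) Every $\nu_i$ is the uniform measure on a regular convex body. The maps $T_{12}$, $T_{13}$ and $S_1$ are discontinuous, and they are not in $W^{1,1}_{\rm loc}$.
\item (Prescribed domains) Given any nonempty open convex sets $\Omega_1,\dots,\Omega_k$, the density of $\nu_i$ is the restriction to $\Omega_i$ of a positive real-analytic function on $\R^d$. All the maps $S_1,\dots,S_k$ are discontinuous.
\item (Log-concave densities, $d\geq9$) Every $\nu_i$ has a density $e^{-V_i}$ on $\R^d$, where $V_i$ is even, real-analytic, and $aI\preceq\nabla^2V_i\preceq bI$ for some $0<a<b<\infty$. The barycenter vanishes on a neighborhood of the origin, and all the maps $S_1,\dots,S_k$ are discontinuous.
\end{enumerate}
For $d\geq9$, the barycenter also vanishes near the origin for suitable uniform measures on origin-symmetric regular convex bodies.
\end{theorem}

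The ranges $k\geq3$ and $d\geq2$ in the first two scenarios are optimal. For $k=2$ Caffarelli's theorem applies, and for $d=1$ the maps are monotone rearrangements. The examples also show that smoothness of the marginals does not imply the strong convexity assumed in \cite{LPRS,CMRS}, since that assumption makes the $S_i$ Lipschitz.

Our second contribution is that these phenomena are stable (Theorem~\ref{thm:stable}), and typical for the Wasserstein distance (Corollary~\ref{cor:generic}).

\section{Sketch of the result and derivation of the examples}\label{sec:sketch}

Put $y_i=\lambda_iz_i$, let $\mu_i$ be the law of $y_i$, and write $\sigma(y)=y_1+\dots+y_k$. Up to a constant, problem \eqref{eq:mot-weighted} becomes
\begin{equation}\label{eq:mot}
\max\Big\{\int\tfrac12|\sigma(y)|^2\,d\gamma(y)\ :\ \gamma\text{ has marginals }\mu_1,\dots,\mu_k\Big\},
\end{equation}
and $\rho$ is the law of $\sigma(y)$. From now on we work with \eqref{eq:mot}. We keep the names $T_{ij}$ and $S_i$ for the rescaled maps $y_i\mapsto y_j$ and $y_i\mapsto\sigma(y)$.

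\paragraph{Preliminary step: splitting the dual slack.}
Let $\varphi_1,\dots,\varphi_k$ be finite convex functions on $\R^d$, with Fenchel conjugates $u_i=\varphi_i^*$. Set
\[
G_\varphi(x)=\tfrac12|x|^2-\textstyle\sum_i\varphi_i(x),\qquad
h_\varphi(y)=\sum_iu_i(y_i)-\tfrac12|\sigma(y)|^2 .
\]
The dual constraint of \eqref{eq:mot} is $h_\varphi\geq0$. With $x=\sigma(y)$, we have
\begin{equation}\label{eq:split}
h_\varphi(y)=\textstyle\sum_i\big[\varphi_i(x)+u_i(y_i)-x\cdot y_i\big]+G_\varphi(x).
\end{equation}
Each bracket is a Fenchel--Young gap. At the optimum $G_\varphi$ is nonnegative, and the barycenter lives on its zero set.

\paragraph{The main step: prescribing the slack as a sum of squares.}
Writing the slack as a sum of squares is an idea of Vacher, Muzellec, Rudi, Bach and Vialard \cite{VMRBV}, which builds on \cite{RMB}. For smooth two-marginal transport, they parameterize one variable by the gradient of the potential. The slack then becomes a Taylor remainder, and a matrix square root writes it as a sum of squares. In this way the dual inequalities are replaced by an identity.

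Here we write an identity first, and read the marginals off its zero set. The brackets in \eqref{eq:split} are treated as in \cite{VMRBV}, and the last term is chosen to be one more square,
\[
G_\varphi(x)=\beta\,(1-|x|^2)^2 .
\]
This choice is compatible with $\varphi_i$ depending only on a projection $P_ix$, because $|x|^4$ is a sum of three functions of suitable projections. The result is a problem whose marginals live on subspaces and whose barycenter lives on a sphere. A second, piecewise quadratic identity gives a problem in the plane whose zero set has two branches. We call these two singular problems the \emph{sphere model} and the \emph{fork model}.

The fork has a core of constant sum, continued by legs along which one variable increases while the others decrease. This pattern is known from the theory of complete mixability \cite{WW}. The use of three pairwise projections in the nine-dimensional sphere model is related to the multistochastic problem of \cite{GKZ}.

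\paragraph{Passing to smooth marginals.}
The supports of the model marginals are convex. This determines the dual potentials on them, so that the potentials of nearby problems must converge to the prescribed ones. In the fork model, nearby optimal plans are then trapped near the two branches and have to jump between them. In the sphere model, each $\varphi_i$ is constant along a diameter of the sphere. This fixes $G_\varphi(0)=\beta$, whatever small mass is added elsewhere. Deriving discontinuity from a disconnected contact set by approximating singular marginals goes back to the counterexamples of \cite{MTW,loeper} for non-quadratic costs.

\subsection{Theoretical guarantees}

The information provided by a sum-of-squares identity is summarized as follows.

\begin{assumption}[Certified model]\label{asm:model}
The probability measures $\alpha_1,\dots,\alpha_k$ have compact convex supports $X_1,\dots,X_k\subset\R^d$. There are continuous functions $v_i:X_i\to\R$ such that
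\begin{enumerate}[a)]
\item $h(y):=\sum_iv_i(y_i)-\frac12|\sigma(y)|^2\geq0$ on $X:=X_1\times\dots\times X_k$;
\item the set $Z:=\{y\in X:h(y)=0\}$ carries a coupling $\gamma_0$ of $\alpha_1,\dots,\alpha_k$.
\end{enumerate}
\end{assumption}

We say that a map $T$, defined $\mu_1$-almost everywhere, \emph{jumps} if there are an open ball $U$ and two disjoint closed balls with the following property. For $\mu_1$-almost every $p\in U$, the point $T(p)$ lies in one of the two closed balls, and both cases occur with positive measure. We write $\BB$ for the open unit ball of $\R^d$.

\begin{theorem}\label{thm:stable}
Let $d\geq2$ and $k\geq3$. Below, $\mu=(\mu_1,\dots,\mu_k)$ ranges over tuples of absolutely continuous probability measures with finite second moments.
\begin{enumerate}[(a)]
\item Let $\alpha$ be the fork model of Theorem~\ref{thm:fork}. There is $\varepsilon>0$ such that $T_{12}$, $T_{13}$ and $S_1$ all jump whenever, for every $i$, the measure $\mu_i$ is supported within distance $\varepsilon$ of $X_i$ and $W_1(\mu_i,\alpha_i)\leq\varepsilon$.
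\item Let $\alpha$ be a sphere model of Theorem~\ref{thm:sphere}. Let $\theta\in(0,1]$, $R\geq1$, and $a\in\R^d$ with $|a|\geq8kR$. Let $\eta_1,\dots,\eta_k$ be probability measures supported in $\bar B(a,R)$. For all $\mu$ in some weak neighborhood of $(\theta\alpha_i+(1-\theta)\eta_i)_i$, we have $0\notin\supp\rho$. Moreover, for every $i$ such that $\mu_i$ has an almost everywhere positive density on $\BB$, the map $S_i$ has no continuous version on $\BB$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} only needs the case $\theta=1$. Small values of $\theta$ give the next statement.

\begin{corollary}\label{cor:generic}
Let $d\geq2$ and $k\geq3$. Let $\mathcal S$ be the set of $k$-tuples of smooth positive probability densities on $\R^d$ with finite second moments, with the topology of $W_2$. There is an open and dense subset of $\mathcal S$ on which $\supp\rho\neq\R^d$ and all the maps $S_1,\dots,S_k$ are discontinuous.
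\end{corollary}

\section{Notations and background}\label{sec:background}

We write $|\cdot|$ for the Euclidean norm on $\R^d$ and on $(\R^d)^k$, and $B(a,R)$, $\bar B(a,R)$ for open and closed balls. For a real number $s$, we set $s_\pm=\max(\pm s,0)$. The subdifferential of a convex function $f$ is $\partial f$.

A family $\varphi=(\varphi_1,\dots,\varphi_k)$ of finite convex functions is \emph{admissible} if $G_\varphi\geq0$ on $\R^d$. In that case $h_\varphi\geq0$ by \eqref{eq:split}, and the zero set of $h_\varphi$ is the closed \emph{contact set}
\[
\Gamma(\varphi)=\big\{y:\ G_\varphi(\sigma(y))=0\ \text{ and }\ y_i\in\partial\varphi_i(\sigma(y))\text{ for all }i\big\}.
\]
Adding constants of sum zero to the $\varphi_i$ changes neither $G_\varphi$ nor $\Gamma(\varphi)$. We use the following form of the duality theory of \cite{GS} and \cite[Sections 3 and 4]{AC}.

\begin{proposition}\label{prop:duality}
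Let $\mu_1,\dots,\mu_k$ be absolutely continuous with finite second moments. Then \eqref{eq:mot} has a unique solution $\gamma$, which is concentrated on a graph over each variable. There is an admissible family $\varphi$ such that $\supp\gamma\subset\Gamma(\varphi)$.
\end{proposition}

In particular $\supp\rho\subset\{G_\varphi=0\}$, and $p\in\partial\varphi_i(S_i(p))$ for $\mu_i$-almost every $p$. We will also use two elementary facts. If measures $\gamma^n$ converge weakly to $\gamma$, then every point of $\supp\gamma$ is a limit of points $y^n\in\supp\gamma^n$. If $\gamma$ has compact support, then $\supp\gamma$ projects onto the support of each marginal.

\section{Sum-of-squares representation for multi-marginal potentials}\label{sec:sos}

We construct both models with three marginals, inside a subspace of $\R^d$. For $3<i\leq k$ we always set $\alpha_i=\delta_0$ and $v_i=0$, which does not change $h$. Throughout, $n_1,n_2,n_3$ are unit vectors of $\R^2\subset\R^d$ at mutual angles $2\pi/3$.

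\begin{theorem}[Sphere models]\label{thm:sphere}
Let $m\in\{2,9\}$ and $d\geq m$. For every small enough $\beta\in(0,\frac12)$, there is a model satisfying Assumption~\ref{asm:model}, with origin-symmetric measures $\alpha_i$ and $X_i\subset\BB$, such that:
\begin{enumerate}[(i)]
\item $h(0)=\beta$;
\item for every $i$, there is $y\in Z$ such that $y_i=0$ and $-y\in Z$;
\item if $m=9$ and $i\leq3$, then $X_i$ lies in a six-dimensional subspace, on which $\alpha_i$ has a density whose square is concave and continuous on $X_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first choose orthogonal projections $P_1,P_2,P_3$ of $\R^m$ onto proper subspaces $E_i$, and quartic forms $Q_i=Q_i\circ P_i$, such that
\begin{equation}\label{eq:frame}
\textstyle\sum_i|P_ix|^2=\tau|x|^2,\qquad\sum_iQ_i(x)=|x|^4 .
\end{equation}
For $m=2$, take $P_ix=(n_i\cdot x)n_i$, $Q_i(x)=\frac89(n_i\cdot x)^4$ and $\tau=\frac32$. Then \eqref{eq:frame} follows from $\cos^2t=\frac12+\frac12\cos2t$ and $\cos^4t=\frac38+\frac12\cos2t+\frac18\cos4t$. For $m=9$, write $x=(x_1,x_2,x_3)\in(\R^3)^3$ and let $P_i$ set the block $x_i$ to zero. Take $\tau=2$ and, for $\{i,j,l\}=\{1,2,3\}$,
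\[
Q_i(x)=\tfrac12|x_j|^4+\tfrac12|x_l|^4+2|x_j|^2|x_l|^2 .
\]
In both cases, define the even polynomials
\[
\psi_i(x)=\tfrac{1+4\beta}{2\tau}|P_ix|^2-\beta Q_i(x)-\tfrac\beta3 .
\]
By \eqref{eq:frame},
\begin{equation}\label{eq:square}
\tfrac12|x|^2-\textstyle\sum_i\psi_i(x)=\beta(1-|x|^2)^2,\qquad x\in\R^m .
\end{equation}

Let $\xi$ be uniformly distributed on the unit sphere of $\R^m$. Let $\alpha_i$ be the law of $\nabla\psi_i(\xi)=\nabla\psi_i(P_i\xi)$, and let $\gamma_0$ be the joint law of these vectors. Since $E_i\neq\R^m$, the law of $P_i\xi$ has support $E_i\cap\bar\BB$. Hence $X_i=\nabla\psi_i(E_i\cap\bar\BB)$. By Lemma~\ref{lem:beta} in the appendix, for small $\beta$ the restriction of $\psi_i$ to $E_i$ has a positive definite Hessian on $E_i\cap\bar B(0,3)$, the set $X_i$ is a convex subset of $\BB$, and (iii) holds.

Every $y_i\in X_i$ can thus be written in a unique way as $y_i=\nabla\psi_i(z_i)$ with $z_i\in E_i\cap\bar\BB$. We set $v_i(y_i)=z_i\cdot y_i-\psi_i(z_i)$. For $y\in X$ and $x=\sigma(y)$, identity \eqref{eq:square} gives
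\[
h(y)=\textstyle\sum_{i\leq3}\big[\psi_i(P_ix)-\psi_i(z_i)-\nabla\psi_i(z_i)\cdot(P_ix-z_i)\big]+\beta(1-|x|^2)^2 .
\]
As in \cite{VMRBV}, we express the brackets through the integral Taylor remainders
\[
\mathbf R_i=\int_0^1(1-t)\,\nabla^2\psi_i\big(z_i+t(P_ix-z_i)\big)\,dt .
\]
These are positive definite on $E_i$, because $|x|\leq3$. Therefore
\begin{equation}\label{eq:sos-sphere}
h(y)=\textstyle\sum_{i\leq3}\big|\mathbf R_i^{1/2}(P_ix-z_i)\big|^2+\beta(1-|x|^2)^2\ \geq0 .
\end{equation}

Differentiating \eqref{eq:square} at a unit vector $e\in\R^m$ gives $\sum_i\nabla\psi_i(e)=e$. So the point $y(e)=(\nabla\psi_i(e))_i$ has $x=e$ and $z_i=P_ie$, and all the squares in \eqref{eq:sos-sphere} vanish there. This shows that $\gamma_0$ is carried by $Z$. At $y=0$ we have $x=z_i=0$, which gives (i). Finally $y(-e)=-y(e)$, which gives the symmetry of the $\alpha_i$. It also gives (ii), by choosing $e\perp E_i$ if $i\leq3$, and any $e$ if $i>3$.
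\end{proof}

A thin planar convex body with its uniform measure is close to a segment carrying a concave density. The marginals of the planar sphere model are not of this type, which is why we need a second model.

\begin{theorem}[Fork model]\label{thm:fork}
Let $d\geq2$. For $i\leq3$, let $\alpha_i$ be the law of $s_in_i$, where $s_i$ has the concave density $\frac4{13}f_i$, with
\begin{align*}
f_1(s)&=\min\big(4+32s,\ 4-2s\big)&&\text{on }[-\tfrac18,1],\\
f_2(s)=f_3(s)&=\min\big(\tfrac52+25s,\ \tfrac52-s\big)&&\text{on }[-\tfrac1{10},\tfrac52].
\end{align*}
These measures satisfy Assumption~\ref{asm:model}. In the coordinates $(s_1,s_2,s_3)$, let
\[
y^+=\big(-\tfrac1{16},\tfrac94,-\tfrac1{20}\big),\qquad y^-=\big(-\tfrac1{16},-\tfrac1{20},\tfrac94\big).
\]
Then $y^+$ and $y^-$ are the only points of $Z$ with $s_1=-\frac1{16}$. They belong to the support of every coupling of the $\alpha_i$ that is carried by $Z$.
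\end{theorem}

\begin{proof}
Put $r=s_1+s_2+s_3-2$. Since $n_i\cdot n_j=-\frac12$ for $i\neq j$,
\[
\tfrac12\big|\textstyle\sum_is_in_i\big|^2=\sum_i\big(\tfrac34s_i^2-s_i+\tfrac13\big)-\tfrac14r^2 .
\]
Let $A=\frac12$, $B=\frac1{10}$, $C=\frac18$ and $D=A-B-C=\frac{11}{40}$. Define $v_i(sn_i)=\frac34s^2-s+\frac13+\frac D4w_i(s)$, where
\[
w_1(s)=\frac{s_-^2}{C},\qquad w_2(s)=w_3(s)=\frac{s_-^2}{B}-\frac{(s-2)_+^2}{A}.
\]
Then $4h/D=r^2/D+\sum_iw_i(s_i)$.

\emph{The zero set.} If $s_2,s_3\leq2$, this expression is a sum of squares. It vanishes exactly on the \emph{core}, where $s_1,s_2,s_3\geq0$ and $r=0$. Otherwise we may assume by symmetry that $s_2\geq s_3$ and $s_2>2$. Put $t=(s_2-2)/A>0$. Using $r+(s_1)_-+(s_3)_-=At+(s_1)_++(s_3)_+$ and $A=B+C+D$, we obtain
\begin{align*}
\frac{4h}{D}={}&\frac{(r-Dt)^2}{D}+\frac{((s_1)_--Ct)^2}{C}+\frac{((s_3)_--Bt)^2}{B}\\
&+2t(s_1)_++\Big[2t(s_3)_+-\frac{(s_3-2)_+^2}{A}\Big].
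\end{align*}
The last bracket is nonnegative, because $(s_3-2)_+/A\leq t$. Hence $h\geq0$, with equality exactly when $s_1=-Ct$ and $s_3=-Bt$. So $Z$ is the union of the core (intersected with $X$) and of the two \emph{legs}
\[
\ell_2(t)=(-Ct,\ 2+At,\ -Bt),\qquad\ell_3(t)=(-Ct,\ -Bt,\ 2+At),\qquad0<t\leq1 .
\]

\emph{A coupling carried by $Z$.} The table lists three measures on $Z$, together with the densities of their coordinates. The first two are uniform, of masses $1$ and $\frac12$ respectively. The third is the image of $\frac14(1-t)\,dt$ by $\ell_2$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
support & $s_1$ & $s_2$ & $s_3$\\\hline
segment $(0,2,0),(1,0,1)$ & $1$ on $[0,1]$ & $\frac12$ on $[0,2]$ & $1$ on $[0,1]$\\
triangle $(0,2,0),(0,1,1),(1,1,0)$ & $1-s$ on $[0,1]$ & $2-s$ on $[1,2]$ & $1-s$ on $[0,1]$\\
leg $\ell_2$ & $2+16s$ on $[-\frac18,0]$ & $\frac52-s$ on $[2,\frac52]$ & $\frac52+25s$ on $[-\frac1{10},0]$
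\end{tabular}
\end{center}
Add these three measures and their images under the exchange of $s_2$ and $s_3$. The density of $s_1$ is twice the sum of the column $s_1$, which is $f_1$. The density of $s_2$, and that of $s_3$, is the sum of the last two columns, which is $f_2$. The total mass is $\frac{13}4$, and normalizing gives $\gamma_0$.

\emph{The two branches.} The points of $Z$ with $s_1=-\frac1{16}$ are $\ell_2(\frac12)=y^+$ and $\ell_3(\frac12)=y^-$. The support of a coupling carried by $Z$ projects onto $X_2$, so it contains a point with $s_2=\frac94$. The only such point of $Z$ is $y^+$. The same argument with $X_3$ gives $y^-$.
\end{proof}

\section{Perturbing the marginals}\label{sec:perturb}

We start with a compactness statement, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:compact}
Let $\mu^n$ be tuples as in Proposition~\ref{prop:duality}, with optimal plans $\gamma^n$ and admissible families $\varphi^n$. Assume that $\mu_i^n\to\mu_i$ weakly for every $i$. After passing to a subsequence and adding constants of sum zero to the $\varphi_i^n$, the following hold.
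\begin{enumerate}[(i)]
\item $\gamma^n$ converges weakly to a coupling $\gamma$ of the $\mu_i$, and $\varphi^n$ converges locally uniformly to an admissible family $\varphi$.
\item Every limit of points $y^n\in\Gamma(\varphi^n)$ belongs to $\Gamma(\varphi)$. In particular, $\supp\gamma\subset\Gamma(\varphi)$.
\end{enumerate}
\end{lemma}

The next theorem identifies the limit potentials with those of the model. It is the step that uses the convexity of the sets $X_i$.

\begin{theorem}\label{thm:rigid}
Let $\alpha$ satisfy Assumption~\ref{asm:model}. Let $\varphi$ be admissible, and suppose that $\supp\gamma\subset\Gamma(\varphi)$ for some coupling $\gamma$ of the $\alpha_i$. Then $h_\varphi=h$ on $X$. In particular, $\Gamma(\varphi)\cap X=Z$ and $\supp\gamma\subset Z$.
\end{theorem}

\begin{proof}
Let $u_i=\varphi_i^*$. For every $p\in X_i$, there is $y\in\supp\gamma$ with $y_i=p$, and then $u_i(p)=\sigma(y)\cdot p-\varphi_i(\sigma(y))$. So $u_i$ is bounded on $X_i$, and we can define $\Delta=\sum_i\int(u_i-v_i)\,d\alpha_i$. Integrating $h_\varphi-h$ against the two couplings $\gamma_0$ and $\gamma$ gives
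\[
0\leq\int h_\varphi\,d\gamma_0=\Delta=-\int h\,d\gamma\leq0 .
\]
Hence $\Delta=0$ and, since $h$ is continuous, $\supp\gamma\subset Z$.

Fix $i$. For every $p\in X_i$, choose $y\in\supp\gamma$ with $y_i=p$, and set $x(p)=\sigma(y)$. Both $h$ and $h_\varphi$ vanish at $y$. They are nonnegative at the point obtained by replacing $p$ with another $p'\in X_i$. For both $w=u_i$ and $w=v_i$, this yields
\[
w(p')-w(p)\geq\tfrac12|x(p)+p'-p|^2-\tfrac12|x(p)|^2\geq x(p)\cdot(p'-p).
\]
Now fix $p,p'\in X_i$ and let $p_j=p+\frac jN(p'-p)$ for $0\leq j\leq N$. These points lie in $X_i$. Applying the last inequality in both directions, we see that the increments of $u_i$ and of $v_i$ from $p_j$ to $p_{j+1}$ both lie between $\frac1Nx(p_j)\cdot(p'-p)$ and $\frac1Nx(p_{j+1})\cdot(p'-p)$. Summing over $j$,
\[
\big|(u_i-v_i)(p')-(u_i-v_i)(p)\big|\leq\tfrac1N\big(x(p')-x(p)\big)\cdot(p'-p).
\]
Letting $N\to\infty$ shows that $u_i-v_i$ is constant on $X_i$. These constants add up to $\Delta=0$, so $h_\varphi=h$ on $X$.
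\end{proof}

To treat $\theta<1$ in Theorem~\ref{thm:stable}, we need to know that distant clusters do not interact. This is also proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:decouple}
In the setting of Theorem~\ref{thm:stable}(b), let $\gamma$ be a coupling of the measures $\theta\alpha_i+(1-\theta)\eta_i$ such that $\supp\gamma\subset\Gamma(\varphi)$ for an admissible $\varphi$. Then the restriction of $\gamma/\theta$ to $X$ is a coupling of the $\alpha_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(a)]
Call $\mu$ \emph{$\varepsilon$-close} if it satisfies the two conditions of the statement. Let $p=-\frac1{16}n_1$ be the common first component of $y^+$ and $y^-$.

\emph{Step 1. The plan is trapped near the two branches.} We claim that there is $\delta\in(0,1/k)$ such that, for every $\delta$-close $\mu$, every point $y$ in the support of the optimal plan with $|y_1-p|<\delta$ is within distance $1/k$ of $y^+$ or of $y^-$. Otherwise, there are $\frac1n$-close tuples $\mu^n$ and points $y^n\in\supp\gamma^n$ such that $y_1^n\to p$ and $|y^n-y^\pm|>1/k$. Along a subsequence, Lemma~\ref{lem:compact} applies and $y^n$ converges to a point $y\in X\cap\Gamma(\varphi)$. By Theorem~\ref{thm:rigid}, $y\in Z$. Since $y_1=p$, Theorem~\ref{thm:fork} gives $y\in\{y^+,y^-\}$, a contradiction.

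\emph{Step 2. Both branches carry mass.} We claim that for small $\varepsilon\leq\delta$, the optimal plan of every $\varepsilon$-close tuple gives positive mass to both open balls $B(y^\pm,\delta)$. Otherwise, Lemma~\ref{lem:compact} gives a limit coupling $\gamma$ of the $\alpha_i$ that vanishes on one of these balls. But $\gamma$ is carried by $Z$ by Theorem~\ref{thm:rigid}, so its support contains $y^\pm$ by Theorem~\ref{thm:fork}.

\emph{Conclusion.} Let $L$ be one of the linear maps $y\mapsto y_2$, $y\mapsto y_3$, $y\mapsto\sigma(y)$, and let $T$ be the corresponding map $T_{12}$, $T_{13}$ or $S_1$. Then $T(y_1)=L(y)$ almost everywhere for the optimal plan. The norm of $L$ is at most $\sqrt k$, and $|L(y^+)-L(y^-)|\geq\frac94+\frac1{20}>2$. By Steps 1 and 2, $T$ jumps, with $U=B(p,\delta)$ and the disjoint closed balls $\bar B(L(y^\pm),1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(b)]
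The weak topology is metrizable. It is thus enough to show that every sequence $\mu^n$ converging to $(\theta\alpha_i+(1-\theta)\eta_i)_i$ has a subsequence along which the conclusions eventually hold. We take the subsequence and the limit family $\varphi$ given by Lemma~\ref{lem:compact}. By Lemma~\ref{lem:decouple} and Theorem~\ref{thm:rigid}, $h_\varphi=h$ on $X$, and in particular $Z\subset\Gamma(\varphi)$.

\emph{Step 1. The barycenter avoids the origin.} Fix $i$, and let $y$ be given by Theorem~\ref{thm:sphere}(ii). Since $\pm y\in\Gamma(\varphi)$ and $y_i=0$, we have $0\in\partial\varphi_i(\pm\sigma(y))$. So $\sigma(y)$ and $-\sigma(y)$ both minimize the convex function $\varphi_i$, and so does their midpoint. Therefore $\varphi_i(0)=\min\varphi_i=-u_i(0)$. Summing over $i$,
\[
G_\varphi(0)=\textstyle\sum_iu_i(0)=h_\varphi(0)=h(0)=\beta>0 .
\]
For large $n$ we get $G_{\varphi^n}(0)>0$, hence $0\notin\supp\rho^n$.

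\emph{Step 2. The subgradients at the origin lie in $\BB$.} Let $q\in\partial\varphi_i(0)$. Since $\varphi$ is admissible and each $\varphi_j$ is minimal at $0$,
\[
\varphi_i(0)+|q|^2\leq\varphi_i(q)\leq\tfrac12|q|^2-\textstyle\sum_{j\neq i}\varphi_j(0).
\]
This gives $|q|^2\leq2\beta<1$. Now choose $q^n\in\partial\varphi_i^n(0)$. By locally uniform convergence, this sequence is bounded and its cluster points belong to $\partial\varphi_i(0)$. So $q^n\in\BB$ for large $n$.

\emph{Conclusion.} Let $n$ be large. Suppose that $\mu_i^n$ has an almost everywhere positive density on $\BB$, and that $S_i^n$ has a continuous version $S$ on $\BB$. The relations $S(p)\in\supp\rho^n$ and $p\in\partial\varphi_i^n(S(p))$ hold for almost every $p\in\BB$. They are preserved under limits, so they hold for every $p\in\BB$. Monotonicity of $\partial\varphi_i^n$ then gives $S(p)\cdot(p-q^n)\geq0$ on $\BB$. Taking $p=q^n+tw$ and letting $t\downarrow0$, we obtain $S(q^n)\cdot w\geq0$ for all $w\in\R^d$. Thus $0=S(q^n)\in\supp\rho^n$, which contradicts Step 1.
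\end{proof}

\section{Smooth marginals for the three scenarios}\label{sec:scenarios}

We now prove Theorem~\ref{thm:main} by approximating the models within each class of marginals. Recall that $\nu_i$ is the image of $\mu_i$ under the dilation by $1/\lambda_i$. This dilation preserves the classes that appear in the first and third scenarios.

\paragraph{Constant densities.}
In the fork model, the densities $f_i$ are concave, and so are their powers $f_i^{1/(d-1)}$. By Lemma~\ref{lem:thicken} in the appendix, there are regular convex bodies $K_i$ whose uniform measures satisfy the hypotheses of Theorem~\ref{thm:stable}(a). Let $T$ be one of $T_{12}$, $T_{13}$, $S_1$, and let $U$ be the open ball on which it jumps. Let $\chi$ be a smooth compactly supported function equal to $0$ on one of the two closed balls and to $1$ on the other.

On the connected open set $U\cap\operatorname{int}K_1$, the function $\chi\circ T$ takes almost everywhere the values $0$ and $1$, each on a set of positive measure. Such a function has no continuous version. It is not in $W^{1,1}_{\rm loc}$ either: the gradient of a Sobolev function vanishes almost everywhere on each level set, so the function would be constant. Hence $T$ is neither continuous nor in $W^{1,1}_{\rm loc}$.

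\paragraph{Prescribed domains.}
Translating a marginal, or dilating all the marginals by the same factor, only composes the optimal maps with similarities. We may therefore assume that each set $\lambda_i\Omega_i$ contains $\BB$. Take the sphere model with $m=2$, and let
\[
g_i^n(y)=\int e^{-n|y-p|^2/2}\,d\alpha_i(p).
\]
This function is positive and real-analytic on $\R^d$. Let $\mu_i^n$ have a density proportional to $g_i^n$ on $\lambda_i\Omega_i$, and zero outside. Since $X_i\subset\BB$, we have $\mu_i^n\to\alpha_i$ weakly. For large $n$, Theorem~\ref{thm:stable}(b) with $\theta=1$ shows that every $S_i$ is discontinuous.

\paragraph{Log-concave densities.}
Let $d\geq9$ and take the sphere model with $m=9$. By Theorem~\ref{thm:sphere}(iii), each $\alpha_i$ is a Dirac mass or has a log-concave density on a subspace. The marginals of a log-concave function are log-concave \cite{prekopa}, so $g_i^n$ is log-concave. The Hessian of $-\log g_i^n$ equals $nI$ minus $n^2$ times a covariance matrix, so it is at most $nI$.

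Let $\mu_i^n$ have a density proportional to $g_i^n(y)e^{-|y|^2/n}$ on $\R^d$. This density is of the form $e^{-V}$, where $V$ is even, real-analytic, and
\[
\tfrac2nI\preceq\nabla^2V\preceq\big(n+\tfrac2n\big)I .
\]
Again $\mu_i^n\to\alpha_i$ weakly, and Theorem~\ref{thm:stable}(b) gives the third scenario for large $n$.

Finally, by Theorem~\ref{thm:sphere}(iii), for $i\leq3$ the density of $\alpha_i$ raised to the power $1/(d-6)$ is concave. By Lemma~\ref{lem:thicken}, all the $\alpha_i$ are then weak limits of uniform measures on origin-symmetric regular convex bodies. Theorem~\ref{thm:stable}(b) gives the last assertion of Theorem~\ref{thm:main}. \qed

\begin{remark}[What is left open]
The models are explicit, but the allowed size of the perturbation comes from a compactness argument. We do not know whether the third scenario occurs in dimensions $2\leq d\leq8$. Corollary~\ref{cor:generic} concerns the topology of $W_2$, and makes no claim about stronger topologies. Our results do not exclude partial regularity, that is, smoothness of the maps outside a closed negligible set.
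\end{remark}

\appendix

\section{Proofs of Lemma~\ref{lem:compact} and Lemma~\ref{lem:decouple}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
The marginals are tight, so a subsequence of $\gamma^n$ converges weakly to a coupling $\gamma$ of the $\mu_i$. Choose points $\bar y^n\in\supp\gamma^n$ that converge to a point of $\supp\gamma$, and put $\bar x^n=\sigma(\bar y^n)$. Since $G_{\varphi^n}(\bar x^n)=0$, we can add constants of sum zero so that $\varphi_i^n(\bar x^n)=|\bar x^n|^2/(2k)$ for all $i$. The affine functions
\[
l_i^n(x)=\tfrac1{2k}|\bar x^n|^2+\bar y_i^n\cdot(x-\bar x^n)
\]
have bounded coefficients, and
\[
l_i^n(x)\leq\varphi_i^n(x)\leq\tfrac12|x|^2-\textstyle\sum_{j\neq i}l_j^n(x).
\]
A pointwise bounded sequence of finite convex functions has a locally uniformly convergent subsequence \cite[Theorem 10.9]{rock}. The limit family is admissible, which proves (i).

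The relations that define $\Gamma(\varphi^n)$ are $G_{\varphi^n}(\sigma(y))=0$ and
\[
\varphi_i^n(x')\geq\varphi_i^n(\sigma(y))+y_i\cdot(x'-\sigma(y))\qquad\text{for all }x'\text{ and all }i.
\]
They pass to the limit along convergent sequences $y^n$. Every point of $\supp\gamma$ is a limit of points of $\supp\gamma^n\subset\Gamma(\varphi^n)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
For $y\in\supp\gamma$, each $y_i$ lies either in $X_i\subset\bar B(0,R)$ or in $\bar B(a,R)$, and these two balls are disjoint. Let $I(y)$ be the set of indices of the second kind. It is enough to show that $I(y)$ is always empty or equal to $\{1,\dots,k\}$.

Suppose that $i\in I(y)$ and $j\notin I(y)$. The event $\{i\in I,\ j\notin I\}$ is relatively open in $\supp\gamma$, so it has positive measure. The events $\{i\in I\}$ and $\{j\in I\}$ both have measure $1-\theta$. Hence there is $y'\in\supp\gamma$ with $j\in I(y')$ and $i\notin I(y')$. The sets $J=I(y)\setminus I(y')$ and $J'=I(y')\setminus I(y)$ are both nonempty. Put
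\[
b=\textstyle\sum_{l\in J}(y_l-y_l'),\qquad c=\sum_{l\notin J}(y_l-y_l').
\]
Let $\tilde y,\tilde y'$ be obtained from $y,y'$ by exchanging their components in $J$. Since $h_\varphi(y)=h_\varphi(y')=0$,
\[
0\leq h_\varphi(\tilde y)+h_\varphi(\tilde y')=\tfrac12\big(|\sigma(y)|^2+|\sigma(y')|^2-|\sigma(y)-b|^2-|\sigma(y')+b|^2\big)=b\cdot c .
\]
On the other hand, $b=|J|(a+e)$ and $c=-|J'|(a+e')$, with $|e|,|e'|\leq2kR\leq|a|/4$. Then $(a+e)\cdot(a+e')\geq(1-\frac12-\frac1{16})|a|^2>0$. So $b\cdot c<0$, a contradiction.
\end{proof}

\section{Proof of Corollary~\ref{cor:generic}}

\begin{proof}
We show that every nonempty open subset of $\mathcal S$ contains a nonempty open subset on which the conclusion holds. Write the given set as $\mathcal O\cap\mathcal S$, where $\mathcal O$ is $W_2$-open in the space of all $k$-tuples of probability measures with finite second moments.

The set $\mathcal O$ contains a tuple $\eta$ of measures supported in a common ball of radius $R\geq1$. The conclusion is invariant under a common translation of the marginals, so we may assume that the center $a$ of this ball satisfies $|a|\geq8kR$. Let $\alpha$ be the sphere model with $m=2$. For small $\theta>0$, the tuple $(\theta\alpha_i+(1-\theta)\eta_i)_i$ belongs to $\mathcal O$.

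Let $\mathcal N$ be an open weak neighborhood of this tuple given by Theorem~\ref{thm:stable}(b). The set $\mathcal N\cap\mathcal O$ is nonempty and $W_2$-open. It meets $\mathcal S$, because Gaussian convolutions are dense for $W_2$. On $\mathcal N\cap\mathcal O\cap\mathcal S$, we have $0\notin\supp\rho$ and every $S_i$ is discontinuous.
\end{proof}

\section{Additional results on convex sets}

\begin{lemma}\label{lem:beta}
With the notation of the proof of Theorem~\ref{thm:sphere}, let $i\leq3$ and let $\beta$ be small enough. Then the restriction of $\psi_i$ to $E_i$ has a positive definite Hessian on $E_i\cap\bar B(0,3)$, and $X_i$ is a convex subset of $\BB$. If $m=9$, the square of the density of $\alpha_i$ on $E_i$ is concave and continuous on $X_i$.
\end{lemma}

\begin{proof}
All balls in this proof are taken in $E_i$. Consider the polynomial map
\[
F(z)=\tau\nabla\psi_i(z)=(1+4\beta)z-\beta\tau\nabla Q_i(z),\qquad z\in E_i .
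\]
As $\beta\to0$, it converges to the identity on $\bar B(0,3)$, together with all its derivatives. For small $\beta$ we thus have $DF\succeq\frac12I$ on this ball, which is the first claim. Moreover, $F$ is a diffeomorphism from $B(0,3)$ onto a set that contains $\bar B(0,2)$, and $F^{-1}$ converges to the identity on $\bar B(0,2)$ with all its derivatives. It follows that
\[
H(w)=\frac{1-|z|^2}{(\det DF(z))^2},\qquad z=F^{-1}(w),
\]
converges to $1-|w|^2$ in $C^2(\bar B(0,2))$. So $H$ is concave on this ball for small $\beta$.

For small $\beta$, the set $\tau X_i=F(\bar B(0,1))$ is contained in $B(0,\frac32)$, and it equals $\{w\in\bar B(0,2):H(w)\geq0\}$. Hence $X_i$ is convex, and $X_i\subset\BB$ because $\tau\geq\frac32$.

The projection of the uniform measure on the unit sphere of $\R^m$ onto a subspace of dimension $l<m$ has a density proportional to $(1-|z|^2)^{(m-l-2)/2}$ on the unit ball. For $m=9$ and $l=6$, the exponent is $\frac12$. By the change of variables formula, the density of $\alpha_i$ at $y\in X_i$ is proportional to $H(\tau y)^{1/2}$.
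\end{proof}

\begin{lemma}\label{lem:thicken}
Let $E\subset\R^d$ be a subspace of dimension $l<d$. Let $\alpha$ be a probability measure with compact convex support $Y\subset E$ and with density $f$ on $E$. Assume that $f^{1/(d-l)}$ is concave and continuous on $Y$. (The case $l=0$ is $\alpha=\delta_0$.) For every $\varepsilon>0$, there is a regular convex body contained in the $\varepsilon$-neighborhood of $Y$, whose uniform measure is within $\varepsilon$ of $\alpha$ for $W_1$. If $\alpha$ is origin-symmetric, the body can be chosen origin-symmetric.
\end{lemma}

\begin{proof}
For $t>0$, the set
\[
K_t=\big\{p+w:\ p\in Y,\ w\perp E,\ |w|\leq t\,f(p)^{1/(d-l)}\big\}
\]
is a convex body. Its fiber over $p$ has volume proportional to $f(p)$, so its uniform measure projects onto $\alpha$. As $t\to0$, the body $K_t$ tends to $Y$ for the Hausdorff distance, and its uniform measure tends to $\alpha$ for $W_1$.

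Every convex body is a Hausdorff limit of regular ones, which can be taken origin-symmetric if the body is \cite[Section 3.4]{schneider}. Along such an approximation the volume of the symmetric difference tends to zero, so the uniform measures converge in total variation. It remains to fix a small $t$ and to approximate $K_t$ closely enough.
\end{proof}

\end{document}
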